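# Finite index rigidity of right-angled Artin groups is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm decides whether a right-angled Artin group has isomorphic finite index subgroups of different indices. For coherent right-angled Artin groups we give a complete combinatorial criterion.

## 1. Introduction

A group is *finite index rigid* (FIR) if its isomorphic finite index subgroups always have equal index. Write $A_\Gamma$ for the right-angled Artin group of a finite simplicial graph $\Gamma$. The main result of this paper is the following.

**Theorem A.** *No algorithm decides, given $\Gamma$, whether $A_\Gamma$ is finite index rigid. More precisely, this problem is $\Pi^0_1$-complete, even for connected graphs that are not joins.*

Finite index rigidity is known for non-elementary hyperbolic groups [La], many relatively hyperbolic groups [LRS], and most graph manifold groups [WW, YW]. Gupta and Lazarovich [GL] proved it for free-by-cyclic groups with infinite order monodromy. One might expect an equally simple answer for right-angled Artin groups, since $\ell^2$-Betti numbers settle every graph whose flag complex is not rationally acyclic [DL]. Theorem A rules out any effective classification. The same follows for right-angled Coxeter groups, because $A_\Gamma$ has finite index in an explicit one [DJ].

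A classification does exist when $A_\Gamma$ is coherent, that is, when $\Gamma$ is chordal [Dr]. Call a clique $D$ a *separator* if its link is disconnected. A *move* is a replacement
$$U\ \longleftrightarrow\ U\cup(\tau\setminus D),$$
where $D$ is a separator, $\tau\supseteq D$ is a maximal clique, and $U\subseteq D$. Cliques may be empty.

**Theorem B.** *Let $\Gamma$ be chordal. Then $A_\Gamma$ is finite index rigid if and only if some sequence of moves leads from the empty clique to a maximal clique.*

For the path $a,b,c,d$, the sequence $\emptyset,\{c\},\{b,c\}$ proves rigidity. For a triangle $abc$ with leaves attached at $a$ and $c$, one can reach only $\{a,b\}$, $\{b,c\}$ and the two leaves. This group has trivial center but is not FIR.

### Motivation from graph manifolds

An isomorphism between finite covers of a graph manifold stretches the fiber of each Seifert piece by some factor. The Euler characteristic of the base prevents the other boundary direction from being stretched on average. Comparing adjacent pieces determines the covering degree. This is one way to read the arguments of Wang–Wu and Yu–Wang, which are adapted to linearly growing monodromy in [GL, §4.1]. It corresponds to the two moves for the path above. Casals-Ruiz, Kazachkov and Zakharov [CKZ] use related linear equations to study commensurability when $\Gamma$ is a tree. In higher dimensions only certain *products* of stretch factors are constrained, and we show that these constraints can encode computation.

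### Proof strategy

We regard the stretch factors of a commensuration as random variables on a coset space. For suitable graphs, $A_\Gamma$ fails to be FIR when a system of conditional expectation identities has a rational solution of scale different from $1$. Conversely, every commensuration gives a solution (Section 4). Hölder's inequality lets these identities simulate products of stochastic matrices, and thereby the infinite Post correspondence problem (Section 5). Theorem B is proved in Section 6.

Encoding Post's problem by stochastic matrices is a standard device for probabilistic automata [BC]. The finite certificate in Lemma 5.3 is analogous to a polyhedral invariant of a program [Mo]. Earlier undecidability results for subgroups of right-angled Artin groups, such as Bridson's [Br], use the Rips construction, which plays no role here.

## 2. Preliminaries on commensurations

This section fixes notation and records the facts about centralizers that we need.

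### 2.1. Scale

A *commensuration* of $G$ is an isomorphism $f\colon H\to H'$ between finite index subgroups. Its *scale* is $\operatorname{sc}(f)=[G:H']/[G:H]$. Restricting $f$ to a finite index subgroup does not change the scale. Hence the scales form a subgroup of $\mathbb Q_{>0}$ that depends only on the commensurability class of $G$. In particular, $G$ is FIR if and only if its scales are bounded above. Finitely generated groups with infinitely many ends are FIR [Sy].

### 2.2. Centralizers

Let $G=A_\Gamma$, with vertex set $V$. For $S\subseteq V$, let $A_S=\langle S\rangle$ and $A_S^g=gA_Sg^{-1}$. Let $\operatorname{lk}S$ be the set of vertices outside $S$ adjacent to all of $S$, and let $\operatorname{st}v=\{v\}\cup\operatorname{lk}v$. Write $C(\cdot)$ for centralizers and $C_S=C(A_S)$. For a clique $\sigma$ we have $C_\sigma=A_\sigma\times A_{\operatorname{lk}\sigma}$.

The centralizer theorem [Se] states that every $g\ne1$ is conjugate to an element $g_1^{n_1}\cdots g_r^{n_r}$, with all $n_i\neq0$, whose centralizer is
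$$\langle g_1\rangle\times\dots\times\langle g_r\rangle\times A_{\operatorname{lk}(S_1\cup\dots\cup S_r)}.\tag{2.1}$$
Here $g_i$ is cyclically reduced with support $S_i$, and the $S_i$ are the factors of the maximal join decomposition of their union. If $S_i$ is a single vertex, then $g_i$ is that vertex.

It follows that $C(g^n)=C(g)$ for $n\neq0$ and that roots are unique. So centralizers are closed under taking roots, and so are the retracts $A_S^g$.

**Lemma 2.1.**

1. *If $A_S^g\le A_T$, then $S\subseteq T$ and $g\in A_TC_S$.*
2. *Pairwise commuting conjugates of vertices generate a conjugate of $A_\sigma$, where $\sigma$ is the clique formed by those vertices.*

*Proof.* Let $r\colon G\to A_T$ be the retraction. For $v\in S$ we have $gvg^{-1}=r(g)r(v)r(g)^{-1}$. So $v\in T$ and $r(g)^{-1}g$ commutes with $v$, proving (1).

For (2), suppose inductively that the first few elements generate $A_\sigma$. The next one lies in $C_\sigma$, so by (1) it is conjugate to a vertex by an element of $C_\sigma$. ∎

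Call a clique $\sigma$ *closed* if $A_\sigma$ is a centralizer. Equivalently, $A_\sigma$ is the center of $C_\sigma$. Separators and intersections of maximal cliques are closed.

### 2.3. Local scales

Fix a commensuration $f\colon H\to H'$ of $G$. For $P\le G$ put $\iota(P)=[P:P\cap H]$ and $\iota'(P)=[P:P\cap H']$.

If $P=C(Y)$ for a subgroup $Y$, then $f_*P=C(f(Y\cap H))$ is the unique centralizer satisfying $f(P\cap H)=f_*P\cap H'$. The map $f_*$ permutes the centralizers, preserves inclusion, and commutes with $C(\cdot)$. Define
$$\rho(P)=\iota'(f_*P)/\iota(P).$$
This number is invariant under conjugating $P$ by $H$, and $\rho(G)=\operatorname{sc}(f)$. If $P$ is abelian, $\rho(P)$ is the absolute determinant of the induced map $P\otimes\mathbb Q\to f_*P\otimes\mathbb Q$, computed in integral bases.

## 3. Canonical abelian subgroups

Our first task is to find abelian subgroups that every commensuration permutes. Call a vertex $v$ *stable* if no vertex outside $\operatorname{st}v$ is adjacent to all of $\operatorname{lk}v$. Call a clique *stable* if it is closed and all its vertices are stable.

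**Proposition 3.1.** *The map $f_*$ permutes the subgroups $A_\sigma^g$ with $\sigma$ stable.*

*Proof.* Call $g\neq1$ *flexible* if, for some $h\notin C(g)$, the subgroup $\langle g\rangle(C(g)\cap C(h))$ has finite index in $C(g)$. This property is unchanged by conjugation, by taking nonzero powers, and by applying $f^{\pm1}$.

A stable vertex $v$ is not flexible. Suppose $h$ were a witness. For each $u\in\operatorname{lk}v$, the element $h$ commutes with some $v^au^b$ with $b\ne0$. Since $h\notin C(v)$, (2.1) forces $a=0$. Thus $h\in A_S$, where $S=\bigcap_{u\in\operatorname{lk}v}\operatorname{st}u$. Stability gives $S\subseteq\operatorname{st}v$, a contradiction.

If $g$ is not flexible, then every $g_i$ in (2.1) is a stable vertex. Indeed, if $|S_i|>1$, any vertex of $S_i$ is a witness. If $g_i$ is an unstable vertex, a vertex outside its star and adjacent to its whole link is a witness.

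Now let $P=A_\sigma^g$ with $\sigma$ stable. A finite index subgroup of $P\cap H$ is generated by powers of conjugates of stable vertices. Their images under $f$ commute and are not flexible. By (2.1), each image is a product of powers of conjugates of stable vertices, and all these conjugates commute. They generate a group $P'=A_{\sigma'}^{g'}$ by Lemma 2.1, and $C(P')=C(f_*P)$.

So $f_*P$ is the center of $C(P')$, which is $A_{\sigma''}^{g'}$ for a clique $\sigma''\supseteq\sigma'$. Since $P'$ contains a finite index subgroup of $f_*P$, we get $\sigma''=\sigma'$. The same argument applies to $f^{-1}$. ∎

Suppose that $P=A_\sigma^g$ and $f_*P=A_{\sigma'}^{g'}$. Passing to the quotients $C(P)/P$ and $C(f_*P)/f_*P$ gives the following.

**Lemma 3.2.** *The map $f$ induces an isomorphism from a finite index subgroup of $A_{\operatorname{lk}\sigma}$ to one of $A_{\operatorname{lk}\sigma'}$. The second index divided by the first is $\rho(C(P))/\rho(P)$.* ∎

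Give $\Omega=H\backslash G$ the uniform probability measure.

**Lemma 3.3 (Averaging).** *Let $\sigma$ be a clique, let $P=A_\sigma^g$, and let $O\subseteq\Omega$ be the $C_\sigma$-orbit of $Hg$. Let $\mathcal T$ be a set of stable cliques containing $\sigma$, and let $\mathcal Q$ be the set of all $A_\tau^h\ge P$ with $\tau\in\mathcal T$. If $f_*\mathcal Q$ is a union of $r$ conjugacy classes under $f_*C(P)$, then*
$$\sum_{\tau\in\mathcal T}\ \frac1{|O|}\sum_{Hh\in O}\rho\big(C(A_\tau^h)\big)=r\,\rho(C(P)).$$

*Proof.* By Lemma 2.1, the conjugates of $A_\tau$ containing $P$ form one class under $C(P)$, and the stabilizer of such a conjugate $Q$ is $C(Q)$. The $(C(P)\cap H)$-orbits in this class correspond to the $C_\tau$-orbits in $O$. The orbit corresponding to $Q$ has $\iota(C(Q))$ points.

The double sum, without the factor $1/|O|$, is therefore $\sum_Q\iota'(C(f_*Q))$. Here $f_*Q$ runs over representatives of the $(f_*C(P)\cap H')$-orbits in $f_*\mathcal Q$. By double coset counting, as in [GL, Lemma 2.6], each of the $r$ classes contributes $\iota'(f_*C(P))$. Finally, $|O|=\iota(C(P))$. ∎

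## 4. Systems of stretch factors

In this section we translate between commensurations and random vectors. For a vector $\lambda$ and a set $S$ of coordinates, write $\lambda_S=\prod_{v\in S}\lambda_v$, and write $\lambda|S$ for the restriction. All random variables take finitely many values.

**Definition 4.1.** A *system* $\mathcal S$ consists of a finite tree and, for each vertex $x$ of the tree, a finite *bag* $V_x$ of variables and a family $\mathcal K_x$ of nonempty subsets of $V_x$, called *relations*. The vertices whose bags contain a given variable must form a subtree. For an edge $e=xy$ put $D_e=V_x\cap V_y$.

A *solution* is a random vector $\lambda$ of positive numbers, indexed by the variables, such that:

- **(S1)** $\lambda_K=1$ for every relation $K$;
- **(S2)** $\mathbb E[\lambda_{V_x\setminus D_e}\mid\lambda|D_e]=1$ whenever $x$ is an endpoint of $e$.

By (S2), $\mathbb E\lambda_{V_x}$ is independent of $x$. This number is the *scale* of the solution. A solution is *rational* if its values and their probabilities are rational.

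### 4.1. The graph of a system

For each $x$, take two disjoint sets $R_x,R_x'$ of new *dummy* variables, each of size at least two. Put $\tau_x=V_x\cup R_x\cup R_x'$, and add $R_x$ and $R_x'$ to $\mathcal K_x$. A solution of the enlarged system restricts to a solution of $\mathcal S$ with the same scale. Conversely, a solution of $\mathcal S$ extends by setting all dummies equal to $1$.

Make each $\tau_x$ a clique. For each $x$ and each $K\in\mathcal K_x$, attach a *gadget* as follows. Put $D=\tau_x\setminus K$, choose distinct dummies $d_1,d_2\in D$, and put $D^\circ=D\setminus\{d_1,d_2\}$. Add two new cliques $B_1,B_2$, each of size at least two. Join $B_1$ to $B_2$, and join $B_i$ to $D^\circ\cup\{d_i\}$. The gadget creates three maximal cliques:
$$T_1=D^\circ\cup\{d_1\}\cup B_1,\qquad T_2=D^\circ\cup B_1\cup B_2,\qquad T_3=D^\circ\cup\{d_2\}\cup B_2.$$
The other maximal cliques are the $\tau_x$. Choose the sizes of the dummy sets, and then those of the $B_i$, so that **all maximal cliques have different sizes**. Call the resulting graph $\Gamma(\mathcal S)$.

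**Lemma 4.2.** *Every vertex of $\Gamma(\mathcal S)$ is stable. Each $\operatorname{lk}D_e$ is disconnected. For each gadget, $\operatorname{lk}D=K$.*

*Proof.* A vertex of $B_i$ has the same star as another vertex, so it is stable. A vertex outside $\tau_x$ is non-adjacent either to all the dummies of $\tau_x$ or to a set $K'\cup\{d'\}$, where $K'\in\mathcal K_x$ and $d'\notin K'$ is a dummy. It therefore misses at least two vertices of $\tau_x$. Hence the vertices of $\tau_x$ are stable.

No set $K'\cup\{d'\}$ as above lies in a relation $K\in\mathcal K_x$. Otherwise $K$ would be $R_x$ or $R_x'$, forcing $K'=K$. Since $D$ contains a dummy, this gives $\operatorname{lk}D=K$.

Finally, for $e=xy$, the set $D_e$ separates the dummies of $\tau_x$ from those of $\tau_y$, and both lie in its link. ∎

### 4.2. From commensurations to solutions

**Proposition 4.3.** *If $f$ is a commensuration of $G=A_{\Gamma(\mathcal S)}$, then $\mathcal S$ has a solution of scale $\operatorname{sc}(f)$.*

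*Proof.* The map $f_*$ preserves rank and the property $P=C(P)$. By Proposition 3.1 and the choice of sizes, for every maximal clique $\tau$ and every $g$ there is $g'$ with $f_*A_\tau^g=A_\tau^{g'}$.

*The variables.* Let $\operatorname{ab}\colon G\to\mathbb Z^V$ be the abelianization. For $\omega=Hg\in\Omega$, define a matrix $L(\omega)$ whose $v$-th column is
$$\tfrac1n\operatorname{ab}f(gv^ng^{-1}),$$
where $n>0$ and $gv^ng^{-1}\in H$. This does not depend on $n$ or on the representative $g$. The $v$-th column is constant on $C(v)$-orbits in $\Omega$.

The matrix $L(\omega)$ preserves $\mathbb Q^\tau$ for every maximal clique $\tau$, and there it represents $f$ on $A_\tau^g$. It is therefore block triangular, with diagonal blocks indexed by the classes of vertices having equal stars. If the block containing $v$ has size $t$, let $\lambda_v(\omega)$ be the positive $t$-th root of its absolute determinant. Then $\lambda_v$ is constant on $C(v)$-orbits.

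If $\sigma\subseteq\tau$ is a union of intersections of maximal cliques, then $L(\omega)$ preserves $\mathbb Q^\sigma$. Hence
$$f(A_\sigma^g\cap H)=A_\sigma^{g'}\cap H',\qquad\lambda_\sigma(\omega)=\iota'(A_\sigma^{g'})/\iota(A_\sigma^g).\tag{4.1}$$
Lemma 3.3 with $\sigma=\emptyset$ and $\mathcal T=\{\tau_x\}$ gives $\mathbb E\lambda_{\tau_x}=\operatorname{sc}(f)$.

*Condition (S2).* Let $P=A_{D_e}^g$. By (4.1), $f_*P$ is conjugate to $P$. The group $A_{\operatorname{lk}D_e}$ has infinitely many ends, so it is FIR. Lemma 3.2 gives $\rho(C(P))=\rho(P)=\lambda_{D_e}(\omega)$.

Apply Lemma 3.3 with $\sigma=D_e$ and $\mathcal T=\{\tau_x\}$, so that $r=1$. On each $C_{D_e}$-orbit, the average of $\lambda_{\tau_x}$ equals $\lambda_{D_e}$. Since $\lambda|D_e$ is constant on these orbits, (S2) follows.

*Condition (S1).* Consider the gadget for $K\subseteq\tau=\tau_x$, and put
$$\Pi=A_{D\cup B_1\cup B_2}=A_{D^\circ}\times A_{\{d_1\}\cup B_2}\times A_{\{d_2\}\cup B_1}.$$
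We first show that $f$ permutes the conjugates of $\Pi$. Let $\sigma_1=T_1\cap T_2$ and $\sigma_2=T_2\cap T_3$. Both $C_{\sigma_i}$ lie in $\Pi$, and each of the three factors of $\Pi$ lies in one of them.

Given $h$, choose $h'$ with $f_*A_{T_2}^h=A_{T_2}^{h'}$. By (4.1), $f_*$ sends $C(A_{\sigma_i}^h)$ to $C(A_{\sigma_i}^{h'})$. So $f$ maps a finite index subgroup of $\Pi^h$ into $\Pi^{h'}$, and symmetrically for $f^{-1}$. Both groups are closed under roots, so $f(\Pi^h\cap H)=\Pi^{h'}\cap H'$.

Now $D=(\tau\cap T_1)\cup(\tau\cap T_3)$, so (4.1) applies to $D$. Thus $f$ induces an equivariant bijection from the conjugates of $\Pi$ containing $A_D^g$ to those containing $A_D^{g'}$.

We have $C_D=A_\tau$ by Lemma 4.2, and $C(\Pi)\le C_{T_2}\le\Pi$. By Lemma 2.1, the first set of conjugates is therefore a transitive $A_\tau^g$-set with stabilizer $A_D^g$. It has $\iota(A_\tau^g)/\iota(A_D^g)$ orbits under $A_\tau^g\cap H$. The second has $\iota'(A_\tau^{g'})/\iota'(A_D^{g'})$ orbits under $A_\tau^{g'}\cap H'$. These numbers are equal, so $\lambda_\tau(\omega)=\lambda_D(\omega)$. That is, $\lambda_K=1$. ∎

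### 4.3. From solutions to covers

**Proposition 4.4.** *If $\mathcal S$ has a rational solution of scale $k\ne1$, then $A_{\Gamma(\mathcal S)}$ is not FIR. The same conclusion holds for $A_\Gamma$ if $\mathcal S$ has no relations and its bags are the distinct maximal cliques of $\Gamma$.*

*Proof.* In the first case, set the dummies equal to $1$. In the second, put $\tau_x=V_x$ and omit the gadgets. In both cases $\tau_x\setminus D_e\ne\emptyset$.

Write $\mathbb T^S$ for the torus with coordinates $S$. Join the tori $\mathbb T^{\tau_x}$ by cylinders $\mathbb T^{D_e}\times[0,1]$. For each gadget, attach the Salvetti complex of $\Pi$ along $\mathbb T^D$. The resulting space has the required fundamental group. We construct two homotopy equivalent covers of it.

For a positive rational $a/b$ in lowest terms, put $n(a/b)=2b$ and $n'(a/b)=2a$. Fix a sufficiently divisible integer $N$. For each value $\varepsilon$ of $\lambda|\tau_x$, take
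$$\frac{N\,\mathbb P(\lambda|\tau_x=\varepsilon)}{\prod_{v\in\tau_x}n(\varepsilon_v)}$$
tori *labelled* $\varepsilon$. In the first cover, each covers $\mathbb T^{\tau_x}$ with degree $n(\varepsilon_v)$ in coordinate $v$. In the second, use the same set of tori with degrees $n'(\varepsilon_v)$. The total degrees over $\mathbb T^{\tau_x}$ are $N$ and $Nk$.

Fix an edge $e$ at $x$ and a value $\delta$ of $\lambda|D_e$. Count the components of the preimage of $\mathbb T^{D_e}$ in the tori over $x$ whose labels extend $\delta$. The two covers give, respectively,
$$\frac{N\,\mathbb P(\lambda|D_e=\delta)}{\prod_{v\in D_e}n(\delta_v)}
\qquad\text{and}\qquad
\frac{N\,\mathbb E[\lambda_{\tau_x\setminus D_e}\mathbf 1_{\{\lambda|D_e=\delta\}}]}{\prod_{v\in D_e}n(\delta_v)}.$$
By (S2) these numbers agree, and they are the same at both ends of $e$. So in each cover we can join these components in pairs by cylinders.

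The cylinders form the edges of a bipartite graph $\Theta(e,\delta)$ whose vertices are tori. Every vertex has degree at least two, so every component contains a cycle. We may assume that $\Theta(e,\delta)$ is connected: choose edges on cycles in two different components, exchange their ends on one side, and repeat.

For a gadget at $x$, a torus labelled $\varepsilon$ contains $\prod_{v\in K}n(\varepsilon_v)$ components over $\mathbb T^D$. To each, attach the cover corresponding to the kernel of the map $\Pi\to\prod_{v\in D}\mathbb Z/n(\varepsilon_v)$ that kills $B_1\cup B_2$ and sends $D$ to the standard generators. Do the same with $n'$ in the second cover. By (S1), the numbers of attached pieces agree. The pieces differ only by rescaling the direct factor $\mathbb T^{D^\circ}$, since $n=n'=2$ on $d_1,d_2$.

Rescale all torus coordinates, and translate the attaching maps to the coordinate subtori. Up to homotopy, both covers are now obtained from the same tori by attaching the same gadget pieces and the products $\Theta(e,\delta)\times\mathbb T^{D_e}$. The two versions of $\Theta(e,\delta)$ are connected graphs with the same vertices and the same number of edges. They are therefore homotopy equivalent relative to their vertices.

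Hence the covers are homotopy equivalent. Their degrees differ, so some pair of corresponding components has different degrees. ∎

## 5. Undecidability

We now encode the infinite Post correspondence problem in a system, passing through a more convenient intermediate problem.

### 5.1. Moment problems

A *moment problem* consists of a finite set $I$ of variables, a distinguished variable $o\in I$, and finitely many pairs $(S_j,\kappa_j)$, $1\le j\le r$. Here $S_j\subseteq I$, and $\kappa_j$ is a monomial in $I$ with rational exponents. A *solution* is a positive random vector satisfying $\mathbb E[\kappa_j\mid S_j]=1$ for all $j$. Its *value* is $\mathbb E[o]$. We use the same letter for a variable and the corresponding random variable.

**Lemma 5.1.** *From a moment problem one can compute a system $\mathcal S$ with the following properties.*

1. *A solution of $\mathcal S$ of scale $k$ gives a solution of the moment problem of value $k$.*
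2. *Let $\Sigma\subset\mathbb Q_{>0}^I$ be a finite set, invariant under coordinatewise inversion, on which every $\kappa_j$ is rational. Suppose the moment problem has solutions of values $2$ and $1/2$, each with support exactly $\Sigma$ and with rational probabilities. Then $\mathcal S$ has a rational solution of scale $2$.*
3. *The graph $\Gamma(\mathcal S)$ is connected and is not a join.*

*Proof.* Add a variable $c$ and the pair $(S_0,\kappa_0)=(\emptyset,c/o)$.

We first build a central bag $V_*$. It contains $c$, the variables of $I$, and a variable named $\kappa_j$ for each $j$. Each of these variables $v$, other than $c$, gets a partner $\bar v$ with relation $\{v,\bar v\}$.

A power of the equation defining $\kappa_j$ says that a product of terms $u^{\pm1}$, with repetitions, equals $1$. For each term, add variables $y,\bar y$ with relations $\{y,\bar y\}$ and $\{\bar y,u\}$, so that $y=u$ and $\bar y=u^{-1}$. The equation then becomes a relation consisting of distinct variables. Thus (S1) says precisely that every variable of $V_*$ is the intended monomial in $I\cup\{c\}$. Moreover, $\lambda_{V_*}=c$.

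For $0\le j\le r$, attach a path of bags $V_*,V_j,V_j'$, where
$$V_j=V_*\cup\{t_j,w_j,\bar w_j\},\qquad V_j'=\{v,\bar v:v\in S_j\}\cup\{w_j\}.$$
Give $V_j$ the relations $\{w_j,\bar w_j\}$ and $\{c,t_j,\bar w_j,\bar\kappa_j\}$. Then $\lambda_{V_j}=ct_j=w_j\kappa_j$ and $\lambda_{V_j'}=w_j$. Condition (S2) becomes
$$\mathbb E[t_j\mid V_*]=1,\qquad\mathbb E[\kappa_j\mid S_j,w_j]=1.\tag{5.1}$$

(1) The second equation implies $\mathbb E[\kappa_j\mid S_j]=1$. Since $w_0=ot_0$, we also have
$$\mathbb E[o]=\mathbb E[w_0]=\mathbb E[w_0\kappa_0]=\mathbb E[ct_0]=\mathbb E[c]=k.$$

(2) Let $\mu$ be the solution of value $2$, and let $\mu'$ be the image of the other solution under inversion. On the probability space $(\Sigma,\mu)$ define $c=2\mu'/\mu$, so that $\mathbb E[c]=2$. For every function $\varphi$ of $S_j$ we claim
$$\mathbb E[\varphi(\kappa_j-1)]=0,\qquad\mathbb E[\varphi(\kappa_j-1)c/\kappa_j]=0.\tag{5.2}$$
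For $j\ge1$, these follow from the constraints on $\mu$ and $\mu'$, respectively. For $j=0$, they say that $\mathbb E[c/o]=2\,\mathbb E_{\mu'}[1/o]=1$ and $\mathbb E[c]=\mathbb E[o]$.

Choose positive rationals $\alpha,\beta$ with $\alpha<c/\kappa_j<\beta$ on $\Sigma$ for all $j$. Given a point of $\Sigma$, choose the $w_j\in\{\alpha,\beta\}$ independently, with conditional means $c/\kappa_j$. Put $t_j=w_j\kappa_j/c$. The first equation of (5.1) holds. Every function of $w_j$ is a linear combination of $1$ and $w_j$, so (5.2) gives the second.

(3) Every $D_e$ is nonempty, so the graph is connected. Dummies and gadget vertices at different bags are non-adjacent, so they all lie in one component of the complement graph. Since $V_*\cap V_0'=\emptyset$, every other vertex is absent from some bag. It is non-adjacent to that bag's dummies, and so lies in the same component. ∎

### 5.2. Stochastic matrices

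An instance of the *infinite Post correspondence problem* is a list of pairs $(u_i,v_i)$, $1\le i\le m$, of nonempty binary words. It is *solvable* if $u_{i_1}u_{i_2}\cdots=v_{i_1}v_{i_2}\cdots$ for some infinite sequence of indices. Solvability is undecidable [Ru], and is $\Pi^0_1$-complete [Fi].

Let $\Delta\subset\mathbb R^{16}$ be the standard simplex, with vertices $e_1,\dots,e_{16}$. Given column-stochastic matrices $M_1,\dots,M_m$ and a word $\mathbf i=i_1\cdots i_n$, put $M_{\mathbf i}=M_{i_1}\cdots M_{i_n}$. The compact sets $\Delta_n=\bigcup_{|\mathbf i|=n}M_{\mathbf i}\Delta$ decrease with $n$. Let $\Delta_\infty$ be their intersection.

**Lemma 5.2.** *From an instance one can compute rational column-stochastic matrices $M_i$ and an integral linear functional $q$ such that:*

- *if the instance is solvable, then $q$ vanishes at some point of $\Delta_\infty$;*
- *otherwise, $q>0$ on some $\Delta_N$.*

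*Proof.* For a finite or infinite binary word $u=a_1a_2\cdots$, put $[u]=\sum a_j3^{-j}$. This number determines an infinite word. Write $\pi(x)=(1-x,x)$. For finite $u$, let $P_u$ be the stochastic matrix satisfying $P_u\pi(x)=\pi([u]+3^{-|u|}x)$. Put
$$M_i=P_{u_i}\otimes P_{u_i}\otimes P_{v_i}\otimes P_{v_i}.$$
Index the vertices of $\Delta$ by $(a,b,c,d)\in\{0,1\}^4$, and let $q$ take the value $(a-c)(b-d)$ there.

Along an infinite sequence of indices, the sets $M_{i_1}\cdots M_{i_n}\Delta$ shrink to the point
$$\pi(x)\otimes\pi(x)\otimes\pi(y)\otimes\pi(y),\qquad x=[u_{i_1}u_{i_2}\cdots],\quad y=[v_{i_1}v_{i_2}\cdots].$$
At this point $q=(x-y)^2$. By König's lemma these points make up $\Delta_\infty$. Both assertions follow, the second by compactness. ∎

**Lemma 5.3.** *If the instance is not solvable, there are a rational $\delta>0$ and a finite set $\Xi$ of rational affine functions on $\Delta$ such that:*

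- *$\Xi$ contains $\xi_\emptyset=\delta-2q$;*
- *for every $\eta\in\Xi$ and every $i$, there is $\pi_i(\eta)\in\Xi$ with $\pi_i(\eta)\ge2\,\eta\circ M_i+\delta$ on $\Delta$.*

*Proof.* Choose $N$ and $\delta$ with $q\ge\delta$ on $\Delta_N$. Let $\Xi$ consist of the constant $-\delta$ and the functions
$$\xi_{\mathbf i}=2^{|\mathbf i|+1}(\delta-q\circ M_{\mathbf i})-\delta,\qquad|\mathbf i|\le N.$$
If $|\mathbf i|<N$, then $\xi_{\mathbf ii}=2\,\xi_{\mathbf i}\circ M_i+\delta$. Every other $\eta\in\Xi$ is at most $-\delta$ on $\Delta$, so we may take $\pi_i(\eta)=-\delta$. ∎

### 5.3. The moment problem of an instance

Take variables $X=(X_1,\dots,X_{16})$, $Y=(Y_1,\dots,Y_{16})$, $W$, $o$, and $b_i,b_i'$ for $1\le i\le m$. Write $X^p=\prod_jX_j^{p_j}$. Let $\mathcal G$ be the list of monomials
$$\frac{b_i^2\,Y^{2M_ie_j}}{X_j},\qquad\frac{b_i'^{\,2}\,X^{2M_ie_j}}{Y_j},\qquad\frac{o^2\,W^{2q(e_j)}}{X_j}\qquad(1\le i\le m,\ 1\le j\le16).$$
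Add one variable $s_\gamma$ for each $\gamma\in\mathcal G$. The constraints are
$$\mathbb E[b_i\mid Y]=\mathbb E[b_i'\mid X]=1,\qquad\mathbb E[\gamma s_\gamma]=\mathbb E[\gamma/s_\gamma]=1.\tag{5.3}$$

**Proposition 5.4.** *If the instance is solvable, every solution of (5.3) has value at most $1$.*

*Proof.* Since $s+1/s\ge2$, we have $\mathbb E\gamma\le1$ for all $\gamma\in\mathcal G$. For $p\in\Delta$, Hölder's inequality with weights $p_j$ gives $\mathbb E[b_i^2Y^{2M_ip}X^{-p}]\le1$. By Cauchy–Schwarz,
$$\mathbb E[Y^{M_ip}]=\mathbb E[b_iY^{M_ip}]\le\mathbb E[X^p]^{1/2}.$$
The same holds with $X$ and $Y$ exchanged. So the function $\Phi(p)=\max\{\mathbb EX^p,\mathbb EY^p\}$ satisfies $\Phi(M_ip)\le\Phi(p)^{1/2}$. It is bounded on $\Delta$, and iteration gives $\Phi\le1$ on $\Delta_\infty$.

The third family of monomials similarly gives $\mathbb E[oW^{q(p)}]\le\Phi(p)^{1/2}$. Take $p\in\Delta_\infty$ with $q(p)=0$. ∎

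**Proposition 5.5.** *If the instance is not solvable, then (5.3) satisfies the hypothesis of Lemma 5.1(2).*

*Proof.* Take $\Xi$ and $\delta$ from Lemma 5.3, and put $n=|\Xi|$. Choose a positive integer $L$ with $4n^22^{-L\delta}<1$ that clears the denominators of all $\xi(e_j)$ and $\xi(M_ie_j)$, for $\xi\in\Xi$. Write $2^{L\xi}$ for the vector $(2^{L\xi(e_j)})_j$.

Let $\Sigma_\infty\subset\mathbb Q_{>0}^I$ consist of the points at which
$$X,Y\in\{2^{\pm L\xi}:\xi\in\Xi\},\qquad W\in\{2^{L},2^{-L}\}.$$
This set is invariant under inversion, and all our monomials are rational on it.

Fix $k\in\{2,1/2\}$. Let $F_k$ be the vector-valued function on $\Sigma_\infty$ with coordinates
$$\mathbf 1_{\{Y=y\}}(b_i-1),\quad\mathbf 1_{\{X=x\}}(b_i'-1),\quad\gamma s_\gamma-1,\quad\gamma/s_\gamma-1,\quad o-k,$$
where $x,y$ run over the finitely many allowed values. A finitely supported probability measure on $\Sigma_\infty$ is a solution of value $k$ exactly when $F_k$ has mean zero.

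*Claim: $0$ is an interior point of the convex hull of $F_k(\Sigma_\infty)$.*

Otherwise some linear combination $\Psi$ of the coordinates, with coefficients not all zero, is nonnegative on $\Sigma_\infty$. Letting $s_\gamma$ tend to $\infty$ or to $0$ shows that the coefficients of $\gamma s_\gamma-1$ and $\gamma/s_\gamma-1$ are nonnegative. By continuity, $\Psi\ge0$ for all nonnegative real values of $b_i,b_i',o$.

Choose $\xi,\eta\in\Xi$ independently and uniformly. Set $X=2^{L\xi}$, $Y=2^{L\eta}$, $W=2^{-L}$, $s_\gamma=1$, and
$$b_i=n\,\mathbf 1_{\{\xi=\pi_i(\eta)\}},\qquad b_i'=n\,\mathbf 1_{\{\eta=\pi_i(\xi)\}},\qquad o=kn\,\mathbf 1_{\{\xi=\xi_\emptyset\}}.$$
Then $\mathbb E[b_i\mid Y]=\mathbb E[b_i'\mid X]=1$ and $\mathbb E[o]=k$. By Lemma 5.3, every $\gamma\in\mathcal G$ is at most $4n^22^{-L\delta}<1$. Since $\mathbb E\Psi\ge0$, all coefficients of the coordinates involving $\mathcal G$ must vanish.

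For fixed $X,Y$, the function $\Psi$ is now affine in $(b_i,b_i',o)$. It is nonnegative on the positive orthant and vanishes at the interior point $(1,\dots,1,k)$. So the remaining coefficients vanish too, a contradiction. This proves the claim.

Consequently there is a finite, inversion-invariant set $\Sigma\subset\Sigma_\infty$ such that $0$ is interior to the convex hull of $F_k(\Sigma)$ for both values of $k$. In each case $0$ is a convex combination of these vectors with all weights positive. The equations for the weights are rational and linear, so the weights can be chosen rational. ∎

*Proof of Theorem A.* Given an instance, form the moment problem (5.3), the system $\mathcal S$ of Lemma 5.1, and the graph $\Gamma=\Gamma(\mathcal S)$. Each step is effective, and $\Gamma$ is connected and not a join.

If the instance is solvable, then Proposition 4.3, Lemma 5.1(1) and Proposition 5.4 show that every commensuration of $A_\Gamma$ has scale at most $1$. So $A_\Gamma$ is FIR. If the instance is not solvable, then Proposition 5.5, Lemma 5.1(2) and Proposition 4.4 show that $A_\Gamma$ is not FIR.

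Thus the problem is $\Pi^0_1$-hard. It lies in $\Pi^0_1$ because one can enumerate the finite index subgroups of a finitely presented group, together with their presentations and the isomorphisms between them. ∎

## 6. Coherent groups

In this section $\Gamma$ is chordal. We prove the two directions of Theorem B separately.

**Proposition 6.1.** *If no maximal clique can be reached from $\emptyset$, then $A_\Gamma$ is not FIR.*

*Proof.* The maximal cliques of $\Gamma$ are the bags of a system with no relations [Ga]. Each $D_e$ is a separator, and one move joins it to either adjacent bag. Hence all maximal cliques lie in one equivalence class under moves. Put $m(U)=1+t$ on that class, and $m(U)=1$ on all other subsets of $V$, including $\emptyset$.

The monomials $\lambda_U$ form a basis for the functions on $\{1/2,2\}^V$. So there is a unique signed measure on this set with $\mathbb E\lambda_U=m(U)$ for all $U$. For $t=0$ it is the product measure with weights $2/3,1/3$. For small rational $t>0$ it is therefore a rational probability measure.

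Since $m$ is invariant under moves, $\mathbb E[\lambda_U\lambda_{V_x\setminus D_e}]=\mathbb E[\lambda_U]$ for every $U\subseteq D_e$ and each endpoint $x$ of $e$. This is (S2). The scale is $1+t$, so Proposition 4.4 applies. ∎

**Proposition 6.2.** *If a maximal clique can be reached from $\emptyset$, then $A_\Gamma$ is FIR.*

*Proof.* Fix a commensuration $f$. The constants implicit in $\lesssim$ and $\asymp$ will depend only on $\Gamma$. It suffices to prove $\operatorname{sc}(f)\lesssim1$.

*Removing unstable vertices.* Let $v$ be unstable. Since $\Gamma$ has no induced square, $\operatorname{lk}v$ is a clique. So $v$ lies in no separator, and $\operatorname{st}v$ is the only maximal clique containing it. Moreover $\operatorname{lk}v$ is a separator, since its link contains $v$ as an isolated vertex and contains another vertex.

Let $\mathcal D$ consist of the separators and the stable maximal cliques. All its members are stable. Deleting unstable vertices turns each move into a *reduced move*
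$$U\longleftrightarrow U\cup(E\setminus D),\qquad U\subseteq D\subseteq E,\quad D\text{ a separator},\quad E\in\mathcal D.$$
Let $\mathcal W_j$ be the set of cliques reachable from $\emptyset$ in at most $j$ reduced moves. By hypothesis, some $\mathcal W_j$ meets $\mathcal D$.

Connected chordal graphs have contractible flag complexes. Thus $\chi(A_{\operatorname{lk}\sigma})$ is one minus the number of components of $\operatorname{lk}\sigma$. For a stable clique $\sigma$, this is nonzero exactly when $\sigma\in\mathcal D$, and negative exactly when $\sigma$ is a separator. By Proposition 3.1 and Lemma 3.2, $f_*$ permutes the groups $Q=A_E^g$ with $E\in\mathcal D$, preserves those coming from separators, and satisfies
$$\rho(C(Q))\asymp\rho(Q).\tag{6.1}$$

*Atoms.* For a stable vertex $v$, let $\hat v=\{w:\operatorname{st}w\supseteq\operatorname{st}v\}$. This is the smallest closed clique containing $v$, and it is stable. Call the groups $A_{\hat v}^g$ *atoms*.

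For a group $R$ in the family of Proposition 3.1, let $R^-$ be generated by its proper subgroups in that family. By Lemma 2.1, $R$ is an atom exactly when $R^-$ has smaller rank. In that case a basis of $R/R^-$ is given by the conjugates of the vertices having the same star as $v$.

Hence $f_*$ permutes the atoms. Let $\lambda(R)$ be the absolute determinant of the induced map $R/R^-\to f_*R/(f_*R)^-$ over $\mathbb Q$. Write $\operatorname{At}(P)$ for the set of atoms in $P$. For $P$ in the family, block triangularity gives
$$\rho(P)=\prod_{R\in\operatorname{At}(P)}\lambda(R).$$

Each reachable clique $U$ is a union of classes of vertices with equal stars. For such a clique put $U^g=\{A_{\hat v}^g:v\in U\}$, and define
$$m(U)=\frac1{|\Omega|}\sum_{Hg\in\Omega}\ \prod_{R\in U^g}\lambda(R).$$
In particular, $m(\emptyset)=1$.

By Lemma 2.1, the conjugates of reduced moves have an intrinsic description. They add $\operatorname{At}(Q)\setminus\operatorname{At}(P)$ to a subset of $\operatorname{At}(P)$, or undo this, where $P\le Q$ come from a separator and a member of $\mathcal D$. Consequently, for every $j$, the map $f_*$ permutes the sets $U^g$ with $U\in\mathcal W_j$.

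*Bounding the averages.* Fix $j$, a separator $D$, and a reachable clique $U\subseteq D$. Let $\mathcal T$ be the set of $E\in\mathcal D$ with $E\supseteq D$ and $U\cup(E\setminus D)\in\mathcal W_j$. We claim that, if $\mathcal T\ne\emptyset$, then
$$m(U)\asymp\sum_{E\in\mathcal T}m\big(U\cup(E\setminus D)\big).\tag{6.2}$$

Put $P=A_D^g$. Among the groups $Q\ge P$ coming from $\mathcal D$, the set $\mathcal Q$ of Lemma 3.3 consists of those for which $U^g\cup(\operatorname{At}(Q)\setminus\operatorname{At}(P))$ is reachable in at most $j$ moves. Its image under $f_*$ has the same description in terms of $f_*U^g$ and $f_*P$. It is therefore a union of between $1$ and $|\mathcal D|$ classes under $C(f_*P)$. Lemma 3.3 and (6.1) give
$$\sum_{E\in\mathcal T}\frac1{|O|}\sum_{Hh\in O}\frac{\rho(A_E^h)}{\rho(P)}\asymp1.$$
Multiply by $\prod_{R\in U^g}\lambda(R)$, which is constant on $O$, and average over the orbits. This proves (6.2).

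We now show by induction that $m\lesssim1$ on $\mathcal W_j$. If a member of $\mathcal W_{j+1}$ arises by an addition, apply (6.2) with $j+1$. If it arises by a removal, apply (6.2) with $j$. The number of steps required depends only on $\Gamma$.

Finally, choose $j$ with $\mathcal T=\mathcal D\cap\mathcal W_j\neq\emptyset$. The conjugates of the groups $A_E$ with $E\in\mathcal T$ form an $f_*$-invariant set. Lemma 3.3 with $\sigma=\emptyset$, together with (6.1), gives
$$\operatorname{sc}(f)\asymp\sum_{E\in\mathcal T}m(E)\lesssim1.\qquad∎$$

Propositions 6.1 and 6.2 prove Theorem B.

## References

- [BC] V. D. Blondel and V. Canterini, *Undecidable problems for probabilistic automata of fixed dimension*, Theory Comput. Syst. 36 (2003).
- [Br] M. R. Bridson, *On the subgroups of right angled Artin groups and mapping class groups*, arXiv:1205.5416.
- [CKZ] M. Casals-Ruiz, I. Kazachkov and A. Zakharov, *On commensurability of right-angled Artin groups I: RAAGs defined by trees of diameter 4*, arXiv:1611.01741.
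- [DJ] M. W. Davis and T. Januszkiewicz, *Right-angled Artin groups are commensurable with right-angled Coxeter groups*, J. Pure Appl. Algebra 153 (2000).
- [DL] M. W. Davis and I. J. Leary, *The $\ell^2$-cohomology of Artin groups*, J. London Math. Soc. 68 (2003).
- [Dr] C. Droms, *Graph groups, coherence, and three-manifolds*, J. Algebra 106 (1987).
- [Fi] O. Finkel, *The exact complexity of the infinite Post correspondence problem*, Inform. Process. Lett. 115 (2015).
- [Ga] F. Gavril, *The intersection graphs of subtrees in trees are exactly the chordal graphs*, J. Combin. Theory Ser. B 16 (1974).
- [GL] R. Gupta and N. Lazarovich, *Finite index rigidity of free-by-cyclic groups*, arXiv:2610.11383.
- [La] N. Lazarovich, *Finite index rigidity of hyperbolic groups*, J. Eur. Math. Soc. (2025).
- [LRS] N. Lazarovich, G. Rahamim and A. Sisto, *Finite index rigidity of relatively hyperbolic groups*, arXiv:2509.04323.
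- [Mo] D. Monniaux, *On the decidability of the existence of polyhedral invariants in transition systems*, arXiv:1709.04382.
- [Ru] K. Ruohonen, *Reversible machines and Post's correspondence problem for biprefix morphisms*, Elektron. Informationsverarb. Kybernet. 21 (1985).
- [Se] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).
- [Sy] M. Sykiotis, *Complexity volumes of splittable groups*, J. Algebra 503 (2018).
- [WW] S. Wang and Y.-Q. Wu, *Covering invariants and co-Hopficity of 3-manifold groups*, Proc. London Math. Soc. 68 (1994).
- [YW] F. Yu and S. Wang, *Covering degrees are determined by graph manifolds involved*, Comment. Math. Helv. 74 (1999).
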